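\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\title{A short proof of the well-posedness of regularized combined field
integral equations for acoustic transmission problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\hspace{0.5cm} {\bf Proof.}}
{$\quad {}_\blacksquare$\vspace{0.3cm}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Boubendir, Dom\'{\i}nguez, Levadoux and
Turc that their Generalized Combined Source Integral Equations (GCSIE) for
acoustic transmission problems are well posed. Up to smoothing terms and
constant diagonal factors, the regularizing operator $\cR$ and its complement
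$I-\cR$ are the exterior and interior Calder\'on projectors. The product of
these projectors is zero, and this shows at once that the GCSIE operator is the
identity plus a smoothing operator on the Sobolev scale of Cauchy data.
Invertibility on products of spaces of equal order then follows from an
inclusion of spaces. One argument covers all five cases of the theorem, in two
and three dimensions and for every Sobolev index.
\end{abstract}

\section{Introduction}

Boundary integral equations reduce scattering by a homogeneous penetrable body
to a system posed on its surface. Uniquely solvable systems of the second and
of the first kind are classical~\cite{KR,CS}. The GCSIE were designed to
improve their behavior under iterative solvers, by inserting in the
representation of the fields a regularizing matrix $\cR$ of layer operators
with complex wavenumbers. They were introduced in two dimensions by Boubendir,
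Bruno, Levadoux and Turc~\cite{BBLT}, and in two and three dimensions by
Boubendir, Dom\'{\i}nguez, Levadoux and Turc~\cite{BDLT}.

The main result of the latter paper,~\cite[Theorem 9.1]{BDLT}, states that the
GCSIE operator $\cD$ is invertible in five cases, which differ in the
dimension, the regularizer and the function space. Its proof has three parts:
(1) differences of layer operators are estimated by elliptic regularity for
transmission problems, duality and interpolation; (2) the Fredholm property is
established case by case, from three separate expansions of the four entries of
$\cD$ and, in one case, a further triangular splitting; (3) injectivity is
deduced from a sign condition on $\cR$. Related equations have since been
analyzed on Lipschitz curves~\cite{DLT} and in two-dimensional
elastodynamics~\cite{DT}.

We present a proof in which part (2), and with it the division into cases, is
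replaced by two observations. First, on the scale
$X^s=H^s(\Gamma)\times H^{s-1}(\Gamma)$ all the regularizers are, modulo
smoothing operators, the same rescaled Calder\'on projector $P^+$. The operator
$I-\cD$ is then smoothing simply because $P^+P^-=P^-P^+=0$. Second,
$H^s(\Gamma)\times H^s(\Gamma)$ lies between $X^{s+1}$ and $X^s$, so
invertibility there requires no Fredholm analysis of its own. Consequently the
proof computes no entry of $\cD$ and uses no cancellation of lower order terms.
Part (1) is reduced to the remark that the symbols of two fundamental solutions
differ by $O(|\xi|^{-4})$. No result of~\cite{BBLT,BDLT} is assumed.

Several ingredients are borrowed. Our injectivity proof is a condensed form of
those in~\cite[Section 4.2]{BBLT} and~\cite[Section 9]{BDLT}, which follow the
classical idea of examining each potential on the other side of the
interface~\cite{KR}; a version for general regularizers is
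in~\cite[Section 5]{DT}. Calder\'on projectors are used to write transmission
equations in~\cite{DLT,DT,HMS}, among others. Integration of a symbol in the
conormal variable is standard (see, e.g.,~\cite{BC}), and so is the passage to
an intermediate space. What is new, to our knowledge, is the reduction of the
whole theorem to the two observations above.

Section~\ref{sec:setting} fixes the notation and derives the orders of the
layer operators. Section~\ref{sec:gcsie} writes the GCSIE in terms of
projectors, Section~\ref{sec:fredholm} contains the Fredholm property, and
Section~\ref{sec:wp} proves well-posedness.

\section{Integral equations for acoustic transmission}\label{sec:setting}

\subsection{The transmission problem}

Let $\Gamma\subset\mathbb{R}^d$, $d=2,3$, be a smooth closed curve or surface
that separates a bounded region $D_2$ from its connected exterior $D_1$, and
let $n$ be the unit normal pointing into $D_1$. We write
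$\gamma^ju=(u,\partial_nu)^\top$ for the Cauchy data of $u$ taken from $D_j$.
Given $k_1,k_2,\nu>0$ and an incident field $u^{inc}$, one seeks $u^1$ and
$u^2$ such that $u^1$ satisfies the Sommerfeld radiation condition and
\begin{equation}\label{eq:problem}
\Delta u^j+k_j^2u^j=0\ \text{ in }D_j,\qquad
\gamma^1u^1-M\gamma^2u^2=-\gamma^1u^{inc},\qquad M:=\operatorname{diag}(1,\nu).
\end{equation}

\subsection{Layer potentials and Calder\'on projectors}

For $k\neq0$ with $\Re k,\Im k\ge0$, let $G_k(z)$ be $\frac i4H_0^{(1)}(k|z|)$
if $d=2$ and $e^{ik|z|}/(4\pi|z|)$ if $d=3$. Let $SL_k$ and $DL_k$ be the
potentials with kernels $G_k(x-y)$ and $\partial_{n(y)}G_k(x-y)$. Let $S_k$,
$K_k$, $K_k^\top$, $N_k$ be the operators on $\Gamma$ whose kernels are
$G_k(x-y)$ and its derivatives $\partial_{n(y)}$, $\partial_{n(x)}$,
$\partial_{n(x)}\partial_{n(y)}$, the last taken as a finite part. An operator
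has \emph{order} $m$ if it is bounded from $H^s(\Gamma)$ to $H^{s-m}(\Gamma)$
for all $s\in\mathbb{R}$. For $w=(a,b)^\top$ we put
\[
U_kw:=DL_ka-SL_kb,\qquad
\langle b,a\rangle:=\int_\Gamma b\,\overline a\,d\sigma,\qquad
\Phi(w):=\Im\langle b,a\rangle .
\]
We refer to $\Phi$ as the flux, and apply it to smooth pairs only.

We use the following textbook facts~\cite[Chapters 6, 7, 9]{McL},
\cite[Chapter 3]{CK}. The operators $S_k$ and $N_k$ are symmetric for the
bilinear pairing on $\Gamma$ and have orders $-1$ and $1$. For smooth $w$, the
field $U_kw$ is smooth up to $\Gamma$ from each side, it is radiating
(exponentially decaying if $\Im k>0$), and the jump relations read
\begin{equation}\label{eq:jump}
\gamma^1U_kw=P_k^+w,\qquad \gamma^2U_kw=-P_k^-w,\qquad
P_k^\pm:=\frac12I\pm\begin{pmatrix}K_k&-S_k\\ N_k&-K_k^\top\end{pmatrix}.
\end{equation}
By Green's representation formula, $P_k^\pm$ are complementary projectors:
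\begin{equation}\label{eq:calderon}
P_k^+P_k^-=P_k^-P_k^+=0;\qquad\text{in particular}\quad
K_kS_k=S_kK_k^\top,\quad N_kK_k=K_k^\top N_k .
\end{equation}
Finally, for $k>0$ and smooth $w$,
\begin{equation}\label{eq:flux}
\Phi(P_k^-w)=0,\qquad\qquad \Phi(P_k^+w)>0\quad\text{unless }P_k^+w=0 .
\end{equation}
The first statement is Green's identity in $D_2$. The second is Rellich's
uniqueness theorem: a radiating solution $u$ with
$\Im\int_\Gamma\overline u\,\partial_nu\,d\sigma\le0$ vanishes in $D_1$.

The remaining mapping properties are well known
(cf.~\cite[Section 2]{BDLT}). We derive them from the invariance of
pseudodifferential operators under changes of coordinates and their continuity
in Sobolev spaces~\cite[Section 18.1]{Hor}.

\begin{lemma}\label{lem:orders}
The operators $K_k$ and $K_k^\top$ have order $-1$, and order $-2$ if $d=2$.
For any two wavenumbers $k$ and $l$, the differences $S_k-S_l$, $K_k-K_l$,
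$K_k^\top-K_l^\top$, $N_k-N_l$ have orders $-3$, $-2$, $-2$, $-1$ respectively.
\end{lemma}
\begin{proof}
Write $F\in\Sigma^m$ if, up to a smooth function, $F$ is the inverse Fourier
transform of a symbol of order $m$ on $\mathbb{R}^d$. A derivative raises $m$
by one, and multiplication by a coordinate lowers it by one. We use this rule:
\begin{quote}
if $F\in\Sigma^m$, $m<-1$, and $c$ is smooth, then the operator on $\Gamma$
with kernel $c(x,y)F(x-y)$ has order $m+1$.
\end{quote}
Indeed, $c(x,y)F(x-y)$ is the kernel of a pseudodifferential operator of order
$m$ in $\mathbb{R}^d$. In local coordinates in which $\Gamma=\{x_d=0\}$ it
equals $(2\pi)^{-d}\int e^{i(x-y)\cdot\xi}p(x,\xi)\,d\xi$ modulo a smooth
function, with $p$ of order $m$. Setting $x_d=y_d=0$ gives the kernel
associated with $(2\pi)^{-1}\int p(x',0,\xi',\xi_d)\,d\xi_d$, which is a symbol
of order $m+1$. As this order is negative, that kernel is locally integrable
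and has no part supported on the diagonal.

Let $\chi$ be a smooth function that vanishes on a large ball and equals $1$
near infinity. The inverse transform of $\chi(\xi)/(|\xi|^2-k^2)$ is a
parametrix of $-\Delta-k^2$, so it differs from $G_k$ by a smooth function.
Hence $G_k\in\Sigma^{-2}$ and $G_k-G_l\in\Sigma^{-4}$. The rule, applied to
$G_k-G_l$ and to its first and second derivatives, gives the orders of the
differences. The same holds for $l=0$, with the Laplace fundamental solution.

For $x,y\in\Gamma$ and $z=x-y$, Taylor's formula for a defining function of
$\Gamma$ gives $n(y)\cdot z=\sum c_{ij}(x,y)z_iz_j$ with smooth $c_{ij}$. Since
$\nabla G_k(z)$ is a scalar multiple of $z$, the kernel of $K_k$ is
$-\sum c_{ij}\,z_i\partial_jG_k(z)$. Here $z_i\partial_jG_k\in\Sigma^{-2}$, so
$K_k$ has order $-1$. On a curve the kernel $n(y)\cdot z/(2\pi|z|^2)$ of $K_0$
is smooth, so $K_k=K_0+(K_k-K_0)$ has order $-2$. Transposition gives the
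claims for $K_k^\top$.
\end{proof}

\section{The combined source equations in projector form}\label{sec:gcsie}

Fix complex wavenumbers $\kappa_1,\kappa_2$ and real numbers
$\delta_1,\delta_2$. The regularizer $\cR=(R_{ij})$ of~\cite[Section 9]{BDLT}
is
\begin{equation}\label{eq:R}
\cR=\frac1{1+\nu}
\begin{pmatrix}\nu I&-2S_{\kappa_1}\\ 2\nu N_{\kappa_1}&I\end{pmatrix}
+\frac4{(1+\nu)^2}
\begin{pmatrix}
\delta_1\nu K_{\kappa_2}&-\delta_2(1-\nu)S_{\kappa_2}K_{\kappa_2}^\top\\[2pt]
\delta_2\nu(1-\nu)N_{\kappa_2}K_{\kappa_2}&-\delta_1\nu K_{\kappa_2}^\top
\end{pmatrix}.
\end{equation}
The fields are sought in the form $u^1=U_{k_1}\cR w$ and
$u^2=U_{k_2}M^{-1}(I-\cR)w$. By~\eqref{eq:jump}, problem~\eqref{eq:problem}
becomes the GCSIE $\cD w=-\gamma^1u^{inc}$, where
\begin{equation}\label{eq:D}
\cD=P_{k_1}^+\cR+MP_{k_2}^-M^{-1}(I-\cR).
\end{equation}
Since $P_k^++P_k^-=I$, we also have
\begin{equation}\label{eq:T}
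\cT:=I-\cD=P_{k_1}^-\cR+MP_{k_2}^+M^{-1}(I-\cR).
\end{equation}

\section{The Fredholm property}\label{sec:fredholm}

Let $X^s:=H^s(\Gamma)\times H^{s-1}(\Gamma)$. The operators $P_k^\pm$, $M$ and
$\cR$ belong to the algebra of matrices that are bounded on every $X^s$. In
this algebra we write $A\equiv B$ if $A-B:X^s\to X^{s+1}$ is bounded for all
$s$, that is, if the entries of $A-B$ have orders
\begin{equation}\label{eq:ideal}
\begin{pmatrix}-1&-2\\0&-1\end{pmatrix}.
\end{equation}
This relation is compatible with sums and products.

\begin{lemma}\label{lem:smoothing}
The operator $\cT:X^s\to X^{s+1}$ is bounded for all $s\in\mathbb{R}$.
\end{lemma}
\begin{proof}
Omit the subscript $\kappa_1$. By Lemma~\ref{lem:orders}, $P_k^\pm\equiv P^\pm$
for every $k$, and the second matrix in~\eqref{eq:R} has the
orders~\eqref{eq:ideal}. Therefore
\begin{align*}
(1+\nu)\,\cR&\equiv\begin{pmatrix}\nu I&-2S\\ 2\nu N&I\end{pmatrix}
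\equiv 2P^+\operatorname{diag}(\nu,1),\\
(1+\nu)\,M^{-1}(I-\cR)&\equiv\begin{pmatrix}I&2S\\ -2N&I\end{pmatrix}
\equiv 2P^- .
\end{align*}
Inserting this in~\eqref{eq:T} and using~\eqref{eq:calderon}, we obtain
\[
(1+\nu)\,\cT\equiv 2P^-P^+\operatorname{diag}(\nu,1)+2MP^+P^-=0 .
\]
\end{proof}

Lemma~\ref{lem:smoothing} is the only result of this section that
well-posedness requires. For completeness we also recover the assertions
of~\cite[Theorems 6.5, 7.5, 8.5, 8.6]{BDLT} that the equations are of the
second kind.

\begin{theorem}\label{thm:second}
For all $s$, the operator $\cD-I$ is compact on
$H^s(\Gamma)\times H^{s-1}(\Gamma)$. If $d=2$ or $\delta_1=1$, it is also
compact on $H^s(\Gamma)\times H^s(\Gamma)$.
\end{theorem}
\begin{proof}
The first claim follows from the compact embedding $X^{s+1}\subset X^s$. For
the second, by~\eqref{eq:ideal} it suffices to show that the lower left entry
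of $\cD$,
\[
-\nu N_{k_2}+(N_{k_1}+\nu N_{k_2})R_{11}-(K_{k_1}^\top+K_{k_2}^\top)R_{21},
\]
has order $-1$. Modulo operators of that order, Lemma~\ref{lem:orders} allows
us to drop the term with $\delta_2$ and to replace every wavenumber by
$\kappa_1$. What remains is
\[
\frac{4\nu}{1+\nu}\,(\delta_1NK-K^\top N)=\frac{4\nu(\delta_1-1)}{1+\nu}\,NK .
\]
This vanishes if $\delta_1=1$ and has order $-1$ if $d=2$.
\end{proof}

\section{Well-posedness}\label{sec:wp}

From now on $\Re\kappa_1>0$, $\Im\kappa_1>0$, and $\kappa_2=i\epsilon$ with
$\epsilon>0$.

\begin{lemma}\label{lem:sign}
For every smooth $w\ne0$ we have $\Phi(\cR w)>\Phi(\cR w-w)$.
\end{lemma}
\begin{proof}
For smooth pairs $w=(a,b)^\top$ and $f=(f_1,f_2)^\top$,
\begin{equation}\label{eq:polar}
\Phi(f)-\Phi(f-w)=
\Im\big(\langle f_2,a\rangle+\langle b,f_1\rangle-\langle b,a\rangle\big).
\end{equation}
As $G_{i\epsilon}$ is real, $S_{i\epsilon}$ and $N_{i\epsilon}$ are Hermitian
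and $K_{i\epsilon}^*=K_{i\epsilon}^\top$. Hence $R_{11}^*+R_{22}=I$, and
by~\eqref{eq:calderon} the products $S_{i\epsilon}K_{i\epsilon}^\top$ and
$N_{i\epsilon}K_{i\epsilon}$ are Hermitian. For $f=\cR w$, the mixed terms
in~\eqref{eq:polar} therefore cancel and the terms with $\delta_2$ are real, so
\begin{equation}\label{eq:gain}
\Phi(\cR w)-\Phi(\cR w-w)=\frac2{1+\nu}
\Big(\nu\,\Im\langle N_{\kappa_1}a,a\rangle
+\Im\langle S_{\kappa_1}b,b\rangle\Big).
\end{equation}
Now let $u=U_{\kappa_1}w$ and $f=\gamma^1u$, so that $f-w=\gamma^2u$. Green's
identity in $D_1$ and in $D_2$ gives
\[
\Phi(f)-\Phi(f-w)=\Im(\kappa_1^2)\int_{\mathbb{R}^d\setminus\Gamma}|u|^2\,dx,
\]
which is positive unless the jump $w$ of $u$ is zero. By~\eqref{eq:polar}, the
left side equals $\Im\langle N_{\kappa_1}a,a\rangle$ when $w=(a,0)^\top$ and
$\Im\langle S_{\kappa_1}b,b\rangle$ when $w=(0,b)^\top$. Thus both forms
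in~\eqref{eq:gain} are positive definite.
\end{proof}

\begin{theorem}\label{thm:main}
Let $d\in\{2,3\}$, $k_1,k_2,\nu>0$, $\Re\kappa_1>0$, $\Im\kappa_1>0$,
$\kappa_2=i\epsilon$ with $\epsilon>0$, and $\delta_1,\delta_2\in\mathbb{R}$.
For all $s\in\mathbb{R}$ and $t\in[s-1,s]$, the operator $\cD$ defined
by~\eqref{eq:R} and~\eqref{eq:D} is bounded and has a bounded inverse on
$H^s(\Gamma)\times H^t(\Gamma)$.
\end{theorem}
\begin{proof}
Let $w\in X^s$ satisfy $\cD w=0$. Then $w=\cT w$, so $w$ is smooth by
Lemma~\ref{lem:smoothing}. With $f=\cR w$ and $g=M^{-1}(f-w)$, the equation
reads
\[
P_{k_1}^+f=MP_{k_2}^-g .
\]
Note that $M$ multiplies the flux by $\nu$. By~\eqref{eq:flux}, the right side
has zero flux, so the left side vanishes, and hence both sides do. Thus
$f=P_{k_1}^-f$ and $g=P_{k_2}^+g$, and~\eqref{eq:flux} now gives
\[
\Phi(\cR w)=\Phi(f)=0\le\nu\,\Phi(g)=\Phi(\cR w-w).
\]
Lemma~\ref{lem:sign} forces $w=0$. Since $\cT$ is compact on $X^s$, the
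Fredholm alternative shows that $\cD$ has a bounded inverse on $X^s$.

Finally, $Y=H^s(\Gamma)\times H^t(\Gamma)$ satisfies
$X^{s+1}\subset Y\subset X^s$ with continuous inclusions. The operators $\cT$
and $\cT\cD^{-1}$ are bounded from $X^s$ to $X^{s+1}$, hence from $Y$ to $Y$.
Therefore $\cD=I-\cT$ and $\cD^{-1}=I+\cT\cD^{-1}$ are both bounded on $Y$.
\end{proof}

\begin{remark}\rm
The five assertions of~\cite[Theorem 9.1]{BDLT} are the following instances of
Theorem~\ref{thm:main}.
\[
\begin{array}{c|ccccc}
\text{assertion}&1&2&3&4&5\\ \hline
d&2&3&3&3&3\\
(\delta_1,\delta_2)&(0,0)&(0,0)&(0,0)&(1,1)&(1,0)\\
t&s&s-1&s&s&s
\end{array}
\]
\end{remark}

\section{Conclusions}

The well-posedness of the GCSIE depends on two properties of the regularizer:
it is a rescaled Calder\'on projector modulo smoothing operators, and it
satisfies the flux inequality of Lemma~\ref{lem:sign}. The correction terms
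in~\eqref{eq:R} affect neither property, which is why a single proof applies to
all real $\delta_1$ and $\delta_2$. The dimension and the value of $\delta_1$
enter only in the separate question of whether $\cD-I$ is compact on
$H^s(\Gamma)\times H^s(\Gamma)$.

\end{document}
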